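\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\lp}{\underline{P}}
\newcommand{\up}{\overline{P}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uE}{\overline{E}}
\newcommand{\lS}{\underline{S}}
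\newcommand{\uS}{\overline{S}}
\newcommand{\posi}{\mathrm{posi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\exend}{\hfill$\lozenge$}

\title{Independent Natural Extension for Infinite Families,\\ Unbounded Gambles and Continuous Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DeBock2018} proved that two Williams-coherent models for bounded gambles always have an independent natural extension, and asked about more variables, unbounded gambles and countable additivity. We answer these three questions. The independent natural extension exists for every family of variables, on any spaces, for any conditioning events, and for bounded as well as unbounded gambles. Unlike on finite spaces, it is not associative. For bounded gambles it factorises over arbitrary groups of variables, and De Bock's measurability condition for this is necessary as well as sufficient. For unbounded gambles we find a dichotomy: factorisation holds exactly when the possible loss is dominated by a sum of previsible local gambles, and otherwise the lower prevision is $-\infty$. Finally, we add monotone continuity. On standard Borel spaces, every family of continuous marginals has a smallest continuous independent product. It factorises for all integrable functions and has the countably additive product measure as a special case. On general measurable spaces it may not exist.

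\medskip\noindent\textbf{Keywords:} independent natural extension; epistemic independence; Williams-coherence; unbounded gambles; monotone continuity; product measures.
\end{abstract}

\section{Introduction}

Variables are epistemically independent if learning about some of them leaves our model for the others unchanged. Given a local model for each variable, the most conservative joint model with this property is their independent natural extension. For finitely many variables with finitely many values, it is well understood: it exists, marginalises, is associative and factorises \citep{CMZ2011,CM2012}.

On infinite spaces, less is known. \citet{Vicig2000} obtained existence and factorisation results for lower probabilities, allowing for more than two variables. For lower previsions, \citet{MZ2015} showed that existence can fail under the coherence notion of \citet{Walley1991}. \citet{DeBock2018} then showed that it is restored by the notion of \citet{Williams2007}. His main theorems, which to our knowledge are the most general ones available, concern two variables and bounded gambles. They state that the independent natural extension exists for any choice of conditioning events, and that it factorises under a measurability condition. Among the problems that he leaves open are the extension to finitely many variables, the extension to unbounded gambles, and the use of a continuity assessment to recover countably additive product measures.

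We settle these three problems. Existence turns out to require no hypothesis: the number of variables may be infinite, and the gambles unbounded (Theorems~\ref{th:SDG} and~\ref{th:LP}). This cannot be obtained by iterating the result for two variables, because associativity fails (Proposition~\ref{pr:assoc}). Factorisation does require hypotheses, and we give necessary and sufficient ones (Theorem~\ref{th:fact} and Proposition~\ref{pr:necessary}). We then construct a continuous independent natural extension for all continuous marginals on standard Borel spaces, including those that dominate no countably additive probability, and for lower envelopes of probability measures on any measurable spaces (Theorems~\ref{th:cont}--\ref{th:measures}). Example~\ref{ex:nonexistence} shows that for arbitrary continuous marginals on arbitrary spaces, no such result is possible.

Testing coherence against a product of local probabilities is an idea of \citet{CM2012}, which De Bock applies after discretising the spaces. That discretisation relies on the conditioning events being rectangles. We avoid it by integrating out some of the variables with a measure that is adapted to the gamble at hand. Our previsible gambles are a variant of those of \citet{TC2003}, and in the continuous case we use a form of a representation theorem of \citet{Delbaen2022}.

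Sections~\ref{sec:prelim}--\ref{sec:indep} introduce notation, models and independence. Section~\ref{sec:ine} establishes existence, Section~\ref{sec:choice} deals with associativity, Section~\ref{sec:fact} with factorisation and Section~\ref{sec:cont} with continuity. We conclude in Section~\ref{sec:concl}. The proofs are in the appendix.

\section{Preliminaries and Notation}\label{sec:prelim}

Let $N$ be any non-empty index set. For each $i\in N$, the variable $X_i$ takes values in a non-empty set $\X_i$. For $I\subseteq N$ we let $\X_I:=\prod_{i\in I}\X_i$, so $\X_\emptyset$ is a singleton. We identify functions on $\X_I$ and subsets of $\X_I$ with their cylindrical extensions, and write $I\setminus i$ for $I\setminus\{i\}$. We also write $f\wedge g:=\min\{f,g\}$, $f^+:=\max\{f,0\}$ and $f^-:=(-f)^+$.

We consider three \emph{settings}, which differ in what counts as a gamble:
\begin{itemize}
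\item[(B)] all bounded real functions, as in \citet{DeBock2018};
\item[(U)] all real functions;
\item[(M)] all bounded measurable real functions, where each $\X_i$ carries a sigma field and each $\X_I$ the product sigma field.
\end{itemize}
Unless a setting is specified, what we say applies to all three. The gambles on $\X$ form the set $\G(\X)$, the non-negative ones $\G_{\geq0}(\X)$, and the non-negative non-zero ones $\G_{>0}(\X)$. An \emph{event} is a non-empty set $B$ whose indicator $\ind{B}$ is a gamble. The set of all positive linear combinations of one or more elements of $\A\subseteq\G(\X)$ is $\posi(\A)$, and $\E(\A):=\posi(\A\cup\G_{>0}(\X))$.

Given a set of events $\B$ with $\X\in\B$, a gamble is \emph{$\B$-measurable} if it is a uniform limit of finite sums $\sum_kc_k\ind{B_k}$ with $c_k\geq0$ and $B_k\in\B$. If $\B$ consists of all events, every bounded non-negative gamble is $\B$-measurable.

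Probability measures are always countably additive, and $p(f)$ is the integral of $f$. We say that $p$ \emph{charges} $y$ if $p\geq c\delta_y$ for some $c>0$. If $p$ is a probability measure on $\X_J$ and $F$ a gamble on $\X_L$, with $J\subseteq L$, then $pF$ is the gamble $x\mapsto p(F(x,\cdot))$ on $\X_{L\setminus J}$. Outside setting (M), we only use this for finitely supported $p$.

\section{Modelling Uncertainty}\label{sec:models}

A set of desirable gambles $\D\subseteq\G(\X)$ is \emph{coherent} if $\D=\E(\D)$ and $\D$ contains no $f\leq0$. It induces the conditional lower prevision
\[
\lp_\D(f\vert B):=\sup\{\mu\in\reals\colon(f-\mu)\ind{B}\in\D\}\in[-\infty,+\infty].
\]
Note that $(f-\mu)\ind{B}\in\D$ for every $\mu<\lp_\D(f\vert B)$. It follows that the intersection of a non-empty family of coherent sets, which is again coherent, induces the pointwise infimum of their conditional lower previsions.

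A map $\lp$ on a set $\C$ of pairs $(f,B)$ is a \emph{coherent conditional lower prevision} if it is the restriction of $\lp_\D$ for some coherent $\D$. In setting (B), this is Williams-coherence \citep[Section~3]{DeBock2018}. Any such $\D$ includes
\[
\E(\lp):=\E\big(\{(f-\mu)\ind{B}\colon(f,B)\in\C,\ \mu<\lp(f\vert B)\}\big),
\]
so $\E(\lp)$ is the smallest coherent set that induces $\lp$ on $\C$. We call $\lE:=\lp_{\E(\lp)}$ the \emph{natural extension} of $\lp$.

We write $\lp(f):=\lp(f\vert\X)$ and $\up(f):=-\lp(-f)$. For $\lp=\lp_\D$, the following facts are immediate from the definition. The functional $\lp$ is monotone, positively homogeneous and constant additive, $\lp\leq\up$, and $\lp(f+g)\geq\lp(f)+\lp(g)$ if neither term is $-\infty$. On the linear space of gambles for which the seminorm $\norm{f}:=\up(|f|)$ is finite, $\lp$ is real-valued and $|\lp(f)-\lp(g)|\leq\norm{f-g}$.

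\section{Epistemic Independence}\label{sec:indep}

A \emph{conditioning system} specifies, for every $I\subseteq N$, a set $\B_I$ of events in $\X_I$ with $\X_I\in\B_I$. We impose independence in its strong, many-to-many form.

\begin{definition}
A coherent set $\D$ on $\X_N$ is \emph{epistemically independent} if, for all disjoint $I,O\subseteq N$, all $B\in\B_I$ and all $f\in\G(\X_O)$,
\[
f\in\D\iff\ind{B}f\in\D.
\]
A coherent conditional lower prevision $\lp$, defined for all gambles and events on $\X_N$, is epistemically independent if $\lp(f\vert A\cap B)=\lp(f\vert A)$ for all such $I,O,B,f$ and all events $A$ in $\X_O$.
\end{definition}

A system is \emph{regular} if it is closed under products and sections: for disjoint $I$ and $J$, $B\in\B_I$ and $C\in\B_J$ imply $B\times C\in\B_{I\cup J}$, and every non-empty set obtained from an event in $\B_{I\cup J}$ by fixing $x_J$ belongs to $\B_I$.

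There are two main examples. In the \emph{full} system, $\B_I$ consists of all events in $\X_I$. This is event-independence. A \emph{rectangular} system starts from an arbitrary set $\B_i\ni\X_i$ of events in each $\X_i$, and lets $\B_I$ consist of the products $\prod_{i\in I}B_i$ with $B_i\in\B_i$ and $B_i=\X_i$ for all but finitely many $i$. Atom-independence is of this type, as is every notion of independence for two variables in \citet{DeBock2018}.

\section{The Independent Natural Extension}\label{sec:ine}

Let $\D_i$ be a coherent set of desirable gambles on $\X_i$, for each $i\in N$. An \emph{independent product} of these sets is an epistemically independent coherent $\D$ on $\X_N$ such that $\D\cap\G(\X_i)=\D_i$ for all $i$. The smallest one is their \emph{independent natural extension}. For $O\subseteq N$, consider the following set of gambles on $\X_O$:
\begin{equation}\label{eq:product}
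\D_O:=\bigotimes_{i\in O}\D_i:=\E\big(\{\ind{B}f\colon i\in O,\ f\in\D_i,\ B\in\B_{O\setminus i}\}\big).
\end{equation}
In particular, $\D_{\{i\}}=\D_i$ and $\D_\emptyset=\reals_{>0}$.

\begin{theorem}\label{th:SDG}
For every conditioning system, every family $(\D_i)_{i\in N}$ of coherent sets of desirable gambles has an independent natural extension. If the system is regular, this extension is $\D_N$, and $\D_N\cap\G(\X_O)=\D_O$ for all $O\subseteq N$.
\end{theorem}

Next, let $\lp_i$ be a coherent conditional lower prevision for $X_i$ on an arbitrary domain $\C_i$, with natural extension $\lE_i$. An independent product is now an epistemically independent coherent conditional lower prevision that coincides with each $\lp_i$ on $\C_i$, and the independent natural extension is the pointwise smallest one. Let $\bigotimes_{i\in O}\lp_i$ be the conditional lower prevision induced by $\bigotimes_{i\in O}\E(\lp_i)$.

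\begin{theorem}\label{th:LP}
For every conditioning system, every family $(\lp_i)_{i\in N}$ of coherent conditional lower previsions has an independent natural extension. If the system is regular, this extension is $\bigotimes_{i\in N}\lp_i$, and its restriction to the gambles and events on $\X_O$ is $\bigotimes_{i\in O}\lp_i$.
\end{theorem}

\section{On the Choice of Conditioning Events}\label{sec:choice}

For finitely many finite spaces, the independent natural extension is associative \citep[Theorem~20]{CM2012}. To see what remains of this, split $N$ into two non-empty sets $I$ and $O$. Regard $X_I$ and $X_O$ as two single variables with conditioning events $\B_I$ and $\B_O$, and let $\D_I\otimes\D_O$ be the independent natural extension of $\D_I$ and $\D_O$.

\begin{proposition}\label{pr:assoc}
For a rectangular system, $\D_I\otimes\D_O=\D_N$. For the full system in setting (B) or (U), with $3\leq|N|<\infty$ and $|\X_i|\geq2$ for all $i$, this equality holds for all local models and all splits if and only if at most one of the spaces $\X_i$ is infinite.
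\end{proposition}

The reason for the failure is that iteration never conditions on events that link the two groups.

\begin{example}\label{ex:assoc}
Let $\X_1=\X_3=\nats$, with $\D_1=\D_3=\G_{>0}(\nats)$. Let $a\neq b$ be points of $\X_2$ and let $\D_2:=\{u\colon u(a)+u(b)>0\}\cup\G_{>0}(\X_2)$. With $h:=\ind{\{a\}}-\ind{\{b\}}$ and $B:=\{x_1>x_3\}$, put $F:=\ind{B}h+\frac14$. Since $F\geq\ind{B}(h+\frac14)$, we have $F\in\D_{\{1,2,3\}}$.

Suppose that $F\in\D_{\{1,2\}}\otimes\D_3$. Then $F$ dominates a finite, possibly empty, sum of gambles $\ind{B_k}(x_1)\ind{C_k}(x_3)u_k(x_2)$ with $u_k\in\D_2$. Choose $m<n$ that belong to exactly the same sets $B_k$ and $C_k$. At $(x_1,x_3)=(m,n)$ and at $(x_1,x_3)=(n,m)$, the sum is the same function $\varphi$ of $x_2$, and $\varphi(a)+\varphi(b)\geq0$. But $\varphi(a)\leq F(m,a,n)=\frac14$ and $\varphi(b)\leq F(n,b,m)=-\frac34$, a contradiction. So the iterated product is not even an independent product of $\D_1$, $\D_2$ and $\D_3$.\exend
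\end{example}

\section{Factorisation and External Additivity}\label{sec:fact}

In this section, the setting is (B) or (U), the system is full or rectangular, and $\lp:=\bigotimes_{i\in N}\lp_i$.

We call $f\in\G(\X_i)$ \emph{previsible} if $\uE_i((|f|-n)^+)\to0$ as $n\to\infty$. We call a gamble $F$ on $\X_N$ \emph{dominated} if $|F|\leq\sum_{i\in J}a_i$ for some finite $J\subseteq N$ and previsible $a_i\in\G(\X_i)$. Bounded gambles have both properties, so in setting (B) all conditions of this kind can be ignored.

\begin{theorem}\label{th:fact}
Suppose that all gambles that appear in the local domains $\C_i$ are previsible. Let $I,O\subseteq N$ be disjoint and let $f,g\in\G(\X_I)$ and $h\in\G(\X_O)$ be dominated, with $g\geq0$ and with $g\wedge n$ $\B_I$-measurable for all $n\in\nats$. Then
\[
\lp(f+gh)=
\begin{cases}
\lp\big(f+g\lp(h)\big)\in\reals&\text{if $gh^-$ is dominated,}\\
-\infty&\text{otherwise.}
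\end{cases}
\]
\end{theorem}

For the full system, the measurability condition is automatic. For two variables in setting (B), we recover De Bock's factorisation theorem. The choices $g=1$ and $f=0$ give the following result, where the last case uses Young's inequality $gh^-\leq g^p/p+(h^-)^q/q$.

\begin{corollary}\label{co:fact}
Under the conditions of Theorem~\ref{th:fact}, $\lp(f+h)=\lp(f)+\lp(h)$. If moreover $g$ or $h^-$ is bounded, or if $g^p$ and $(h^-)^q$ are dominated for some $p,q>1$ with $1/p+1/q=1$, then
\[
\lp(gh)=\begin{cases}\lp(g)\lp(h)&\text{if }\lp(h)\geq0,\\ \up(g)\lp(h)&\text{if }\lp(h)\leq0.\end{cases}
\]
\end{corollary}

The measurability condition cannot be weakened, not even for two variables.

\begin{proposition}\label{pr:necessary}
In setting (B), let $g\in\G_{\geq0}(\X_I)$ and let $j\in N\setminus I$ with $|\X_j|\geq2$. Then $\lp(gh)=\lp(g\lp(h))$ for all local models and all $h\in\G(\X_j)$ if and only if $g$ is $\B_I$-measurable.
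\end{proposition}

The next two examples, for the full system in setting (U), show that both cases of Theorem~\ref{th:fact} occur and that previsibility cannot be relaxed to having a finite upper prevision.

\begin{example}\label{ex:threshold}
Let $\X_1=\X_2=(0,1)$ and let $\lp_1=\lp_2$ be the Lebesgue integral on the integrable real functions. A gamble is then previsible if and only if its absolute value lies below an integrable function. Let $g(x_1):=x_1^{-\alpha}$ and $h(x_2):=-x_2^{-\beta}$, with $\alpha,\beta\in(0,1)$. If $\alpha+\beta<1$, Corollary~\ref{co:fact} gives $\lp(gh)=-1/((1-\alpha)(1-\beta))$. If $\alpha+\beta\geq1$, then $gh^-$ is not dominated, because its restriction to the diagonal is not integrable. Hence $\lp(gh)=-\infty$.\exend
\end{example}

\begin{example}
Let $\X_1=\nats\cup\{0\}$, $g(x_1):=x_1$ and $p_n:=(1-\frac1n)\delta_0+\frac1n\delta_n$. Let $\lp_1$ be the lower envelope of $\delta_0$ and the $p_n$, on the bounded gambles and $\pm g$. Then $\uE_1(g)=1$. Let $\lp_2$ be uniform on $\X_2=\{-1,1\}$ and let $h(x_2):=x_2$, so $\lp(g\lp(h))=0$. The positive linear functionals $Q_n(F):=\frac12F(0,1)+\frac12p_n(F(\cdot,-1))$ satisfy $\liminf_nQ_n(F)\geq0$ for each generator $F$ in~\eqref{eq:product}, and $Q_n(gh)=-\frac12$. Since also $gh\geq-g$, we find that $-1\leq\lp(gh)\leq-\frac12$.\exend
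\end{example}

\section{The Continuous Independent Natural Extension}\label{sec:cont}

Example~\ref{ex:threshold} shows that independence alone does not yield the product measure. We therefore add continuity. Throughout this section, we use setting (M) and the full system.

\begin{definition}
A coherent lower prevision $\lp$ on $\G(\X)$ is \emph{continuous} if $\lp(f_n)\to\lp(f)$ whenever gambles $f_n$ decrease pointwise to a gamble $f$. A coherent set of desirable gambles, or a conditional lower prevision, is continuous if the corresponding unconditional lower prevision is.
\end{definition}

Equivalently, $\up$ satisfies monotone convergence along increasing sequences. Every lower envelope of probability measures is continuous, but the converse is false. For instance, the essential infimum modulo meagre sets is continuous on the Borel gambles on $[0,1]$. It is dominated by no probability measure, because each of these is concentrated on a meagre set.

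A \emph{sigma cone} is a convex cone $\K\subseteq\G(\X)$ that includes $\G_{\geq0}(\X)$ and contains every gamble that is the pointwise limit of a decreasing sequence in $\K$. If $\lp$ is continuous, $\{f\colon\lp(f)\geq0\}$ is a sigma cone. Conversely, if a sigma cone $\K$ does not contain $-1$, then $f\mapsto\max\{\mu\colon f-\mu\in\K\}$ is a continuous coherent lower prevision.

Let $\lE_i$ be the lower prevision of $\D_i$, or the unconditional part of the natural extension of $\lp_i$, depending on which local models are given. For $O\subseteq N$, let $\K_O$ be the smallest sigma cone on $\X_O$ that contains the \emph{generators}
\begin{equation}\label{eq:generators}
wf,\quad\text{with } i\in O,\ f\in\G(\X_i),\ \lE_i(f)\geq0\text{ and }w\in\G_{\geq0}(\X_{O\setminus i}),
\end{equation}
and let $\lS(F):=\sup\{\mu\colon F-\mu\in\K_N\}$ for all $F\in\G(\X_N)$.

\begin{theorem}\label{th:cont}
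Suppose that, for each $i\in N$, either $\X_i$ is a standard Borel space and $\lE_i$ is continuous, or $\lE_i$ is a lower envelope of probability measures. Then the local models have a smallest continuous independent product, both for sets of desirable gambles and for conditional lower previsions. Its unconditional lower prevision is $\lS$, and $\K_N\cap\G(\X_O)=\K_O$ for all $O\subseteq N$.
\end{theorem}

We call this product the \emph{continuous independent natural extension}. It is independent in the sense of Section~\ref{sec:indep}, so also with respect to events of upper probability zero.

To extend $\lS$ to unbounded functions, let $\norm{F}_1:=\sup_{m\in\nats}\uS(|F|\wedge m)$ for measurable real $F$. This is a seminorm where it is finite. We call $F$ \emph{integrable} if $\norm{F-F_n}_1\to0$ for some gambles $F_n$, and then let $\lS(F):=\lim_n\lS(F_n)$. The limit exists and does not depend on the sequence, because $\lS$ is Lipschitz for $\norm{\cdot}_1$. The domination condition of Theorem~\ref{th:fact} now disappears.

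\begin{theorem}\label{th:contfact}
Under the conditions of Theorem~\ref{th:cont}, let $I,O\subseteq N$ be disjoint, where $O$ is a singleton or $\X_i$ is standard Borel for all $i\in O$. For all integrable $f$ and $g\geq0$ on $\X_I$ and integrable $h$ on $\X_O$, the function $f+gh$ is integrable and
\[
\lS(f+gh)=\lS\big(f+g\lS(h)\big).
\]
\end{theorem}

The next result identifies $\lS$ in measure-theoretic terms.

\begin{theorem}\label{th:measures}
\emph{(i)} If each $\lE_i$ is the integral with respect to a probability measure $p_i$, on an arbitrary measurable space, then $\lS$ is the integral with respect to $\bigotimes_{i\in N}p_i$.

\emph{(ii)} Let $N$ be countable and all $\X_i$ standard Borel. Suppose that $\lE_i$ is the lower envelope of a non-empty set of probability measures $\M_i=\{p\colon p(f)\geq0\text{ for all }f\in\A_i\}$, with $\A_i\subseteq\G(\X_i)$ countable. Then on $\G(\X_N)$, $\lS$ is the lower envelope of the probability measures under which, for every $i$, the conditional distribution of $X_i$ given $X_{N\setminus i}$ belongs to $\M_i$ almost surely.
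\end{theorem}

In case (i), $\norm{\cdot}_1$ is the $L^1$ norm, so our integrable functions are the usual ones. Case (ii) covers every non-empty weakly closed convex set of probability measures on a Polish space, by separation and the Lindel\"of property.

Finally, the standard Borel assumption in Theorem~\ref{th:cont} cannot be dropped. The following example adapts Sierpi\'nski's classical counterexample to Fubini's theorem. It does not use the continuum hypothesis.

\begin{example}\label{ex:nonexistence}
Let $Y\subseteq[0,1]$ be a set of positive outer Lebesgue measure with the least possible cardinality. Well-order it by $\preceq$, with that cardinal as its order type. Every set $\{x\colon x\preceq y\}$ is then Lebesgue null. Let $\nu$ be normalised outer Lebesgue measure on the relative Borel sets of $Y$, which is a probability measure. Let $\X_1=\X_2=Y$, with the power set as sigma field, and let $\uE_1=\uE_2=\uE$, where
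\[
\uE(f):=\inf\{\nu(u)\colon u\geq f,\ u\text{ bounded and Borel}\}.
\]
This model is continuous. Indeed, if $f_n\uparrow f$, take uniformly bounded Borel $u_n\geq f_n$ with $\nu(u_n)\leq\uE(f_n)+\frac1n$. Then $\liminf_nu_n\geq f$, and Fatou's lemma gives $\uE(f)\leq\lim_n\uE(f_n)$.

Suppose that $\lp$ is the lower prevision of a continuous independent product. For each $y\in Y$, choose a relatively open $U_y\supseteq\{x\colon x\preceq y\}$ with $\nu(U_y)\leq\frac13$. Enumerate a countable base of $Y$, and let $U_y^n$ be the union of those among its first $n$ members that are included in $U_y$. For fixed $n$, there are only finitely many different sets $U^n_y$. Hence $W_n:=\{(x,y)\colon x\in U_y^n\}$ is a finite union of sets $V_k\times C_k$, where the $C_k$ partition $Y$ and $\nu(V_k)\leq\frac13$. Independence gives $\lp(\ind{C_k}(y)[\frac13-\ind{V_k}(x)])\geq0$, and summing yields $\up(\ind{W_n})\leq\frac13$. The sets $W_n$ increase to a superset $W$ of $\{x\preceq y\}$, so $\up(\ind{W})\leq\frac13$ by continuity. The same holds for the mirror image $W'$ of $W$. Since $W\cup W'=Y\times Y$, we obtain $1\leq\frac23$, a contradiction.

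The same happens on $\reals$ with the Lebesgue measurable sets, the choice suggested by \citet{DeBock2018}. It suffices to transport the model along an injection of $Y$ into the Cantor set. All subsets of the image are measurable, and its complement has upper probability zero.\exend
\end{example}

\section{Conclusions and Future Work}\label{sec:concl}

The existence of the independent natural extension depends neither on the number of variables nor on the boundedness of the gambles. Associativity and factorisation can fail, and we have given exact conditions for them. On standard Borel spaces, continuity can always be added. It restores factorisation for all integrable functions, and it turns the independent natural extension of probability measures into their product measure.

Some questions remain. We have imposed continuity only on the unconditional lower prevision, and we have no explicit formula for the continuous extension conditional on an arbitrary event of lower probability zero. We also do not know whether the condition on $O$ in Theorem~\ref{th:contfact} is needed. Finally, it would be natural to apply our integration arguments to credal networks on infinite spaces.

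\begin{thebibliography}{99}
\bibitem[De Bock(2018)]{DeBock2018} J.~De Bock. Independent natural extension for infinite spaces. arXiv:1805.01139, 2018.
\bibitem[De Cooman and Miranda(2012)]{CM2012} G.~de Cooman and E.~Miranda. Irrelevant and independent natural extension for sets of desirable gambles. \emph{Journal of Artificial Intelligence Research}, 45:601--640, 2012.
\bibitem[De Cooman et~al.(2011)]{CMZ2011} G.~de Cooman, E.~Miranda and M.~Zaffalon. Independent natural extension. \emph{Artificial Intelligence}, 175, 2011.
\bibitem[Delbaen(2022)]{Delbaen2022} F.~Delbaen. Monetary utility functions on $C_b(X)$ spaces. arXiv:2209.08137, 2022.
\bibitem[Kechris(1995)]{Kechris1995} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem[Miranda and Zaffalon(2015)]{MZ2015} E.~Miranda and M.~Zaffalon. Independent products in infinite spaces. \emph{Journal of Mathematical Analysis and Applications}, 425, 2015.
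\bibitem[Troffaes and De Cooman(2003)]{TC2003} M.~C.~M. Troffaes and G.~de Cooman. Extension of coherent lower previsions to unbounded random variables. In \emph{Intelligent Systems for Information Processing: From Representation to Applications}, pages 277--288. North-Holland, 2003.
\bibitem[Vicig(2000)]{Vicig2000} P.~Vicig. Epistemic independence for imprecise probabilities. \emph{International Journal of Approximate Reasoning}, 24, 2000.
\bibitem[Walley(1991)]{Walley1991} P.~Walley. \emph{Statistical Reasoning with Imprecise Probabilities}. Chapman and Hall, 1991.
\bibitem[Williams(2007)]{Williams2007} P.~M. Williams. Notes on conditional previsions. \emph{International Journal of Approximate Reasoning}, 44, 2007.
\end{thebibliography}

\appendix
\section{Proofs and Additional Material}

\subsection{Proofs and Additional Material for Section~\ref{sec:ine}}

The first lemma is a version of \citet[Lemma~2]{CM2012} for arbitrary spaces and gambles.

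\begin{lemma}\label{le:finite}
Let $\D$ be coherent on $\X$, let $f_1,\dots,f_m\in\D$ and let $Y\subseteq\X$ be finite. Then some finitely supported probability measure $r$ charges every point of $Y$ and satisfies $r(f_k)>0$ for all $k$.
\end{lemma}

\begin{proof}
We may assume that $m\geq1$. Suppose that the convex hull of $\{(f_1(x),\dots,f_m(x))\colon x\in\X\}$ does not meet $\reals_{>0}^m$. Separating these two convex sets gives a non-zero $\lambda\in\reals_{\geq0}^m$ with $\sum_k\lambda_kf_k\leq0$, which contradicts coherence. So some finitely supported $r$ has $r(f_k)>0$ for all $k$. These strict inequalities are preserved if we move a sufficiently small mass to the points of $Y$.
\end{proof}

\begin{lemma}\label{le:average}
Consider a regular system. Let $O\subseteq N$, $J:=N\setminus O$, $F\in\D_N$ and $y\in\X_J$. Then there is a finitely supported probability measure $r$ on $\X_J$ that charges $y$ and for which $rF\in\D_O$.
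\end{lemma}

\begin{proof}
Write $F=\sum_{k=1}^mF_k$ with $m\geq1$, where either $F_k\in\G_{>0}(\X_N)$, or $F_k=\ind{B_k}f_k$ with $f_k\in\D_{i_k}$ and $B_k\in\B_{N\setminus i_k}$. Choose $z^k\in\X_N$ with $F_k(z^k)>0$ in the first case and $z^k\in B_k$ in the second.

Partition $J$ into finitely many blocks: the singletons $\{i_k\}$ with $i_k\in J$, and the rest of $J$. For each block $L$, choose a finitely supported $r_L$ on $\X_L$ that charges $y_L$ and all $z^k_L$. If $L=\{i\}$, Lemma~\ref{le:finite} allows us to also require that $r_L(f_k)>0$ whenever $i_k=i$. The product $r$ of the $r_L$ is finitely supported and charges $y$ and all $z^k_J$. It suffices to show that each $rF_k$ belongs to $\D_O$.

If $F_k\in\G_{>0}(\X_N)$, then $rF_k\geq0$ and $rF_k(z^k_O)>0$. If $i_k\in J$, then $rF_k=r_{\{i_k\}}(f_k)\cdot r\ind{B_k}$, because $B_k$ does not involve $X_{i_k}$. This too is non-negative, and positive in $z_O^k$. If $i_k\in O$, then $rF_k=\sum_ur(\{u\})\ind{B_k^u}f_k$, where $u$ ranges over the support of $r$ and $B_k^u$ is the section of $B_k$ at $u$. At least one of these sections is non-empty, and the non-empty ones belong to $\B_{O\setminus i_k}$. So in all cases $rF_k\in\D_O$.
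\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SDG}]
First let the system be regular. Lemma~\ref{le:average} with $O=\emptyset$ shows that every $F\in\D_N$ has a positive average, so $\D_N$ is coherent. Let $I$ and $O$ be disjoint, $B\in\B_I$ and $f\in\G(\X_O)$. If $f\in\D_O$, then $\ind{B}f\in\D_N$, because the system is closed under products. Conversely, if $\ind{B}f\in\D_N$, apply Lemma~\ref{le:average} with $y\in B$. This gives $r(\ind{B})f\in\D_O$ with $r(\ind{B})>0$, so $f\in\D_O$. Hence
\[
\ind{B}f\in\D_N\iff f\in\D_O.
\]
The case $B=\X_I$ gives $\D_N\cap\G(\X_O)=\D_O$, and it follows that $\D_N$ is an independent product. Every independent product contains the gambles $\ind{B}f$ in~\eqref{eq:product}, and therefore includes $\D_N$.

Now consider any system. The full system is regular, and an independent product for it is also one for the given system. So independent products exist. Their intersection is again an independent product, and is the smallest one.
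\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LP}]
Let $\D$ be an independent product of the sets $\E(\lp_i)$. Then $\lp_\D$ extends each $\lp_i$. Applying the independence of $\D$ to the gambles $(f-\mu)\ind{A}$ shows that $\lp_\D$ is epistemically independent. So independent products of the $\lp_i$ exist by Theorem~\ref{th:SDG}. Their pointwise infimum is coherent and is again an independent product.

Let the system be regular, and let $\lp_{\D'}$ be any independent product, with $\D'$ coherent. For $(f,A)\in\C_i$, $B\in\B_{N\setminus i}$ and $\mu<\lp_i(f\vert A)=\lp_{\D'}(f\vert A\cap B)$, we have that $\ind{B}(f-\mu)\ind{A}\in\D'$. Hence $\ind{B}u\in\D'$ for all $u\in\E(\lp_i)$, and so $\bigotimes_{i\in N}\E(\lp_i)\subseteq\D'$. This proves that $\bigotimes_{i\in N}\lp_i$ is the smallest independent product. The claim about restrictions follows from Theorem~\ref{th:SDG}.
\end{proof}

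The minimality argument uses only the pairs $(f,A\cap B)$ above, so it also applies on any smaller joint domain that contains them.

\subsection{Proofs for Section~\ref{sec:choice}}

\begin{proof}[Proof of Proposition~\ref{pr:assoc}]
Theorem~\ref{th:SDG} implies that $\D_I\otimes\D_O\subseteq\D_N$. For the converse, let $i\in I$ and $f\in\D_i$; the case $i\in O$ is symmetric. If $B\in\B_{I\setminus i}$ and $C\in\B_O$, then $\ind{B\times C}f=\ind{C}(\ind{B}f)\in\D_I\otimes\D_O$. So equality holds if every event in $\B_{N\setminus i}$ is a finite disjoint union of such products. This is the case for a rectangular system. It is also the case for the full system if $N$ is finite and at most one space is infinite: split the event according to the values of the finite-valued variables.

If two spaces are infinite, label them $1$ and $3$, embed $\nats$ in both, and label any other space $2$. Let $\D_2$ be as in Example~\ref{ex:assoc}, let $\D_i:=\G_{>0}(\X_i)$ for $i\neq2$, and let $I:=\{1,2\}$. After fixing the values of the remaining variables, the argument in that example applies unchanged.
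\end{proof}

\subsection{Proofs and Additional Material for Section~\ref{sec:fact}}

\begin{lemma}\label{le:weight}
In any setting, let $\D$ be an independent product and let $\lp=\lp_\D$. Let $I$ and $O$ be disjoint, let $w\in\G(\X_I)$ be $\B_I$-measurable, and let $h\in\G(\X_O)$ with $\norm{h}<\infty$ and $\lp(h)\geq0$. Then $\lp(wh)\geq0$.
\end{lemma}

\begin{proof}
For $B\in\B_I$ and $\delta>0$, we have that $h+\delta\in\D$, and so $\ind{B}h+\delta\geq\ind{B}(h+\delta)\in\D$. Hence $\lp(\ind{B}h)\geq0$. By superadditivity, $\lp(sh)\geq0$ for every finite sum $s=\sum_kc_k\ind{B_k}$ with $c_k\geq0$ and $B_k\in\B_I$. Finally, $|\lp(wh)-\lp(sh)|\leq\norm{h}\sup|w-s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fact}]
We start with two observations. First, $\lp$ has the $\lE_i$ as its marginals, and $(|u+v|-2n)^+\leq(|u|-n)^++(|v|-n)^+$. So the dominated gambles form a linear space, and each dominated $F$ satisfies $\norm{F}<\infty$ and $\norm{(|F|-n)^+}\to0$. Second, if $\mu<\lp(F)$, then the definitions of $\E(\lp_i)$ and of the product give a finite, possibly empty, sum with
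\begin{equation}\label{eq:rep}
F-\mu\geq\sum_k\ind{B_k}f_k,
\end{equation}
where $B_k\in\B_{N\setminus i_k}$ and where each $f_k\in\E(\lp_{i_k})$ is of the form $(u-\nu)\ind{A}$ with $(u,A)\in\C_{i_k}$, up to a positive factor. In particular, $f_k$ is previsible.

Let $F:=f+gh$. If $\lp(F)>-\infty$, then~\eqref{eq:rep} gives $gh^-\leq|f|+|\mu|+\sum_k|f_k|$, so $gh^-$ is dominated. This proves the second case.

Now assume that $gh^-$ is dominated, and let $h_0:=h-\lp(h)$. Then $v:=gh_0^-\leq gh^-+|\lp(h)|g$ is dominated too. For all $n,m\in\nats$,
\[
gh_0\geq(g\wedge n)h_0-\ind{\{g>n\}}v\geq(g\wedge n)h_0-\tfrac mn\,g-(v-m)^+.
\]
By Lemma~\ref{le:weight}, $\lp(gh_0)\geq-\frac mn\norm{g}-\norm{(v-m)^+}$. Letting first $n$ and then $m$ tend to infinity gives $\lp(gh_0)\geq0$. By superadditivity, $\lp(F)\geq\lp(f+g\lp(h))$, and the right-hand side is real.

For the reverse inequality, let $V:=\{u\in\G(\X_O)\colon\norm{u}<\infty\}$. By the Hahn--Banach theorem, there is a linear functional $Q\geq\lp$ on $V$ with $Q(h)=\lp(h)$. It is positive and $Q(1)=1$. Let $\mu<\lp(F)$ and consider~\eqref{eq:rep}. For each fixed $x\in\X_{N\setminus O}$, every term belongs to $V$ as a function of $x_O$, so we can apply $Q$.

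If $i_k\in O$, the section of $\ind{B_k}f_k$ is zero or belongs to $\bigotimes_{i\in O}\E(\lp_i)$, so $Q$ maps it to a non-negative number. If $i_k\notin O$, we obtain $w_kf_k$, where $w_k(x):=Q(\ind{B_k}(x,\cdot))\in[0,1]$ does not depend on $x_{i_k}$. The gamble $w_k$ is $\B_{(N\setminus O)\setminus i_k}$-measurable. For the full system this is automatic, and for a rectangular one $w_k$ is a non-negative multiple of the indicator of a rectangle. Hence
\[
f+g\lp(h)-\mu\geq\sum_{k\colon i_k\notin O}w_kf_k,
\]
and Lemma~\ref{le:weight} gives $\lp(f+g\lp(h))\geq\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:necessary}]
Sufficiency follows from Theorem~\ref{th:fact}. For necessity, choose $a\neq b$ in $\X_j$. Consider the unconditional local models $\lp_j(u):=\min\{u(a),\frac12(u(a)+u(b))\}$ and $\lp_i(u):=\inf u$ for $i\neq j$. For $h:=\ind{\{a\}}-\ind{\{b\}}$ we have that $\lp(h)=0$, so factorisation gives $\lp(gh)=0$.

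Fix $\epsilon>0$. Since $\E(\lp_i)=\G_{>0}(\X_i)$ for $i\neq j$, there is a finite sum with $gh+\epsilon\geq\sum_k\ind{B_k}u_k$, where $u_k\in\E(\lp_j)$ and $B_k\in\B_{N\setminus j}$. Fixing the variables outside $I\cup\{j\}$ and dropping the empty sections, we may assume that $B_k\in\B_I$. Now $u_k(a)\geq0$ and $u_k(b)\geq-u_k(a)$. Let $s:=\sum_ku_k(a)\ind{B_k}$. Evaluating at $x_j=a$ gives $g+\epsilon\geq s$, and evaluating at $x_j=b$ gives $-g+\epsilon\geq-s$. So $\sup|g-s|\leq\epsilon$.
\end{proof}

\subsection{Proofs and Additional Material for Section~\ref{sec:cont}}

We say that a coherent lower prevision $\lp$ on $\G(\X)$ is \emph{countably representable} if the following holds. For every countable $\A\subseteq\{f\colon\lp(f)\geq0\}$, every gamble $h$ and every $\epsilon>0$, there is a probability measure $p$ that is non-negative on $\A$ and satisfies $p(h)\leq\lp(h)+\epsilon$. Lower envelopes of probability measures clearly have this property.

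The next lemma follows, after a change of topology, from the representation theorem of \citet{Delbaen2022} for functionals on the bounded continuous functions on a Polish space. We include a direct proof.

\begin{lemma}\label{le:represent}
Every continuous coherent lower prevision $\lp$ on a product $\X$ of standard Borel spaces is countably representable.
\end{lemma}

\begin{proof}
The gambles in $\A\cup\{h\}$ depend on only countably many coordinates, and we can use a Dirac measure on the others. So we may assume that $\X$ is standard Borel.

We use three facts from \citet[Theorems~13.11, 4.14 and~3.11]{Kechris1995}. A Borel map from a Polish space to a second countable space is continuous for some finer Polish topology with the same Borel sets. Every Polish space embeds in the Hilbert cube. A Polish subspace of a Polish space is a $G_\delta$ set. By the first fact, we can give $\X$ a Polish topology for which all gambles in $\A\cup\{h\}$ are continuous. Embed $\X$ in the Hilbert cube, add the values of these gambles as extra coordinates, and let $Z$ be the closure of the image. Then $Z$ is a compact metric space, the gambles in $\A\cup\{h\}$ extend continuously to $Z$, and $Z\setminus\X$ is the union of an increasing sequence of closed sets $C_k$.

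Let $u_{k,m}(z):=(1-m\,d(z,C_k))^+$, or $u_{k,m}:=0$ if $C_k=\emptyset$. This function is continuous, equals $1$ on $C_k$, and decreases to $0$ on $\X$ as $m\to\infty$. Let $h_0:=h$. By the continuity of $\lp$, we can recursively choose $m_k$ such that $h_k:=h_{k-1}+ku_{k,m_k}$ satisfies $\lp(h_k)\leq\lp(h_{k-1})+\epsilon2^{-k}$, where we restrict functions to $\X$ before applying $\lp$.

By the Hahn--Banach and Riesz theorems, there is for each $k$ a probability measure $p_k$ on $Z$ such that $p_k\geq\lp$ on the continuous functions and $p_k(h_k)=\lp(h_k)\leq\lp(h)+\epsilon$. Let $p$ be a weak limit point of these measures. Then $p$ is non-negative on $\A$. Since the $h_k$ increase, $p(h_k)\leq\lp(h)+\epsilon$ for all $k$. It follows that $p(h)\leq\lp(h)+\epsilon$, and that $k\,p(C_k)\leq\lp(h)+\epsilon-\min_Zh$ for all $k$. Since the $C_k$ increase, they are all $p$-null. So $p$ is a probability measure on $\X$.
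\end{proof}

Under the conditions of Theorem~\ref{th:cont}, every $\lE_i$ is therefore continuous and countably representable. This is all that we use in the proof of that theorem.

\begin{lemma}\label{le:integrate}
Let $J\subseteq L\subseteq N$.
\begin{enumerate}
\item[(i)] If $H\in\K_J$ and $v\in\G_{\geq0}(\X_{L\setminus J})$, then $vH\in\K_L$.
\item[(ii)] If $H\in\K_L$, there is a countable set $\A$ of generators of $\K_J$ such that $QH\in\K_{L\setminus J}$ for every probability measure $Q$ on $\X_J$ that is non-negative on $\A$.
\item[(iii)] If $H\in\K_L$, there are countable sets $\A_i\subseteq\{f\colon\lE_i(f)\geq0\}$, $i\in J$, such that $(\bigotimes_{i\in J}p_i)H\in\K_{L\setminus J}$ whenever each $p_i$ is a probability measure that is non-negative on $\A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gambles $H$ on $\X_J$ with $vH\in\K_L$ form a sigma cone that contains the generators.

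(ii) The gambles $H$ for which such an $\A$ exists form a sigma cone, by dominated convergence and because a countable union of countable sets is countable. So it suffices to consider a generator $H=wf$ with $f\in\G(\X_i)$. If $i\notin J$, then $QH=(Qw)f$ is a generator of $\K_{L\setminus J}$, and we can take $\A=\emptyset$. Let $i\in J$. The gamble $w$ is measurable with respect to a sigma field generated by countably many rectangles. Hence there is a countable field $\mathcal F$ of measurable subsets of $\X_{J\setminus i}$ such that all sections $w(x,\cdot)$, $x\in\X_{L\setminus J}$, are $\sigma(\mathcal F)$-measurable. Take $\A:=\{\ind{C}f\colon C\in\mathcal F\}$. If the finite signed measure $C\mapsto Q(\ind{C}f)$ is non-negative on $\mathcal F$, then it is non-negative on $\sigma(\mathcal F)$, by the monotone class theorem. So $QH\geq0$.

(iii) Let $\A_i$ consist of the local factors $f\in\G(\X_i)$ of the generators in the set $\A$ from (ii). For $p:=\bigotimes_{i\in J}p_i$ and such a generator $wf$, Fubini's theorem gives $p(wf)=p(w)p_i(f)\geq0$.
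\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
We use sets of desirable gambles $\D_i$ as local models, taking $\D_i:=\E(\lp_i)$ if conditional lower previsions are given.

\emph{Step 1: the functional $\lS$.} By countable representability, measures $p_i$ as in Lemma~\ref{le:integrate}(iii) always exist. If $H\in\K_N$ is a gamble on $\X_O$, integrating out $X_{N\setminus O}$ leaves it unchanged, so $H\in\K_O$. Together with Lemma~\ref{le:integrate}(i), this gives $\K_N\cap\G(\X_O)=\K_O$. Since $\K_\emptyset=\reals_{\geq0}$, we find that $-1\notin\K_N$. So $\lS$ is a continuous coherent lower prevision, and $\K_N=\{F\colon\lS(F)\geq0\}$. Since $\K_{\{i\}}=\{f\colon\lE_i(f)\geq0\}$, $\lS$ coincides with $\lE_i$ on $\G(\X_i)$.

\emph{Step 2: a candidate.} Call a gamble on $\X_O$ \emph{admissible} if it has the form $wu$, where $R\subseteq O$, $w\in\G_{>0}(\X_{O\setminus R})$, $u\in\G(\X_R)$, and either
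\[
\text{(a) } \lS(u)>0\qquad\text{or}\qquad\text{(b) } R=\{i\}\text{ and }u\in\D_i.
\]
Let $\D^*_O$ be the set of positive linear combinations of admissible gambles on $\X_O$. The case $R=\emptyset$ shows that $\D_O^*\supseteq\G_{>0}(\X_O)$. Moreover, $\D^*_\emptyset=\reals_{>0}$ and $\D^*_{\{i\}}=\D_i$. By Lemma~\ref{le:integrate}(i) we have that $\D_N^*\subseteq\K_N$, and the case $R=N$ shows that $\D_N^*$ contains every $F$ with $\lS(F)>0$. So $\lS$ is the lower prevision of $\D^*_N$.

\emph{Step 3: averaging.} Let $O\subseteq N$, $J:=N\setminus O$, $F\in\D_N^*$ and $y\in\X_J$. We claim that $TF\in\D_O^*$ for some probability measure $T$ on $\X_J$ that charges $y$.

Write $F=\sum_{k=1}^mw_ku_k$ with admissible terms and index sets $R_k$, and choose $z^k\in\X_N$ with $w_k(z^k)>0$. The sets $R_k\cap J$ generate a partition of $J$ into finitely many blocks, say $\ell$. For each block $L$, choose a finitely supported $r_L$ that charges $y_L$ and all $z_L^k$. If $L=\{i\}$, we also require that $r_L(u_k)>0$ for all terms of type (b) with $R_k=\{i\}$, using Lemma~\ref{le:finite}.

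Next, choose probability measures $p_i$, $i\in J$, and write $p_L:=\bigotimes_{i\in L}p_i$. We require that $p_i(u_k)\geq0$ for all terms of type (b) with $R_k=\{i\}$, and that
\begin{equation}\label{eq:margin}
\lS(p_{R_k\cap J}\,u_k)\geq\lS(u_k)>0\quad\text{for all terms of type (a).}
\end{equation}
This is possible. Indeed, $u_k-\lS(u_k)\in\K_{R_k}$ by Step~1, so by Lemma~\ref{le:integrate}(iii) it suffices that each $p_i$ is non-negative on a certain countable subset of $\{f\colon\lE_i(f)\geq0\}$.

For $\epsilon\in(0,1)$, let $T_L:=(1-\epsilon)p_L+\epsilon r_L$ for each block $L$. For a union $M$ of blocks, let $T_M$ be the product of the corresponding $T_L$, and let $T:=T_J$. Then $T$ charges $y$, and by Fubini's theorem
\[
T(w_ku_k)=w_k'u_k',\quad\text{with }w_k':=T_{J\setminus R_k}w_k\text{ and }u_k':=T_{J\cap R_k}u_k.
\]
Here $w_k'\in\G_{>0}(\X_{O\setminus R_k})$, because $T_{J\setminus R_k}$ charges the projection of $z^k$, and $u_k'\in\G(\X_{O\cap R_k})$. For a term of type (b), $u_k'$ equals $u_k$ if $i\in O$, and is a positive constant if $i\in J$. For a term of type (a), $\sup|u_k'-p_{R_k\cap J}\,u_k|\leq2\ell\epsilon\sup|u_k|$, so~\eqref{eq:margin} gives $\lS(u_k')>0$ if $\epsilon$ is small enough. For such $\epsilon$, every $w_k'u_k'$ is admissible on $\X_O$. This proves the claim.

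\emph{Step 4: independence.} The claim with $O=\emptyset$ shows that $\D_N^*$ is coherent. Let $f\in\G(\X_O)$ and let $B$ be an event in $\X_{N\setminus O}$. If $f\in\D_O^*$, then $\ind{B}f\in\D_N^*$ by definition. If $\ind{B}f\in\D_N^*$, the claim with $y\in B$ gives $T(\ind{B})f\in\D_O^*$ with $T(\ind{B})>0$, so $f\in\D_O^*$. Hence $\D^*_N$ is a continuous independent product of the $\D_i$. As in the proof of Theorem~\ref{th:LP}, $\lp_{\D_N^*}$ is then a continuous independent product of the $\lp_i$.

\emph{Step 5: minimality.} A pointwise infimum of continuous lower previsions is continuous, because two infima commute. So the intersection, or the pointwise infimum, of all continuous independent products is the smallest one. Let $\lp$ be its unconditional lower prevision. By Steps 2 and 4, $\lp\leq\lS$. On the other hand, $\lp$ dominates the lower prevision of $\D_N$, so by Lemma~\ref{le:weight} the sigma cone $\{F\colon\lp(F)\geq0\}$ contains the generators~\eqref{eq:generators}. It therefore includes $\K_N$, and $\lp\geq\lS$.
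\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:contfact}]
First let $f$, $g$ and $h$ be bounded. Lemma~\ref{le:weight} gives $\lS(g[h-\lS(h)])\geq0$, so $\mu:=\lS(f+gh)\geq\lS(f+g\lS(h))$. For the converse, apply Lemma~\ref{le:integrate}(ii) to $f+gh-\mu\in\K_N$ with $J=O$. This yields a countable $\A\subseteq\K_O$. The restriction of $\lS$ to $\G(\X_O)$ is countably representable, either because it equals some $\lE_i$ or by Lemma~\ref{le:represent}. So for each $\epsilon>0$, some probability measure $Q$ is non-negative on $\A$ and has $Q(h)\leq\lS(h)+\epsilon$. Then $f+gQ(h)-\mu\in\K_{N\setminus O}$, which implies that $\mu\leq\lS(f+g\lS(h))+\epsilon\sup g$.

In particular, $\uS(uv)=\uS(u)\uS(v)$ for non-negative gambles $u$ on $\X_I$ and $v$ on $\X_O$. For measurable $u$ on $\X_I$ and $v$ on $\X_O$ with finite seminorms, continuity therefore gives
\[
\uS(|uv|\wedge m)=\sup_k\uS\big([(|u|\wedge k)(|v|\wedge k)]\wedge m\big)\leq\norm{u}_1\norm{v}_1,
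\]
so $\norm{uv}_1\leq\norm{u}_1\norm{v}_1$.

Now let $f$, $g$ and $h$ be integrable, and let $f_n$, $g_n$ and $h_n$ be their truncations at $\pm n$. These converge for $\norm{\cdot}_1$, because $|f-f_n|\leq|f-G|$ for every gamble $G$ with $\sup|G|\leq n$. Since
\[
\norm{gh-g_nh_n}_1\leq\norm{g-g_n}_1\norm{h}_1+\norm{g}_1\norm{h-h_n}_1,
\]
$f_n+g_nh_n$ converges to $f+gh$, which is therefore integrable. Likewise, $f_n+g_n\lS(h_n)$ converges to $f+g\lS(h)$. The result follows by taking limits in the bounded case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:measures}]
(i) Let $p:=\bigotimes_{i\in N}p_i$, and let $V$ be the linear space of gambles $F$ such that $F-p(F)$ and $p(F)-F$ both belong to $\K_N$. For measurable sets $A_1,\dots,A_n$ in distinct coordinates, labelled $1,\dots,n$,
\[
\prod_{k=1}^n\ind{A_k}-\prod_{k=1}^np_k(A_k)=\sum_{k=1}^n\Big(\prod_{l<k}\ind{A_l}\prod_{l>k}p_l(A_l)\Big)\big(\ind{A_k}-p_k(A_k)\big).
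\]
Each term on the right is a generator, and so is its negative. So $V$ contains the indicators of these rectangles. If $F_n\in V$ decreases to a gamble $F$, then $F_n-p(F)$ and $p(F_n)-F$ belong to $\K_N$, and they decrease to $F-p(F)$ and $p(F)-F$. Hence $F\in V$. Since $V=-V$, the same is true for increasing sequences. By the functional monotone class theorem, $V=\G(\X_N)$. So $p\leq\lS\leq\uS\leq p$.

(ii) Let $\K_i'$ be the smallest sigma cone that includes $\A_i$. Every $p\in\M_i$ is non-negative on $\K'_i$, so $-1\notin\K_i'$ and $\K_i'\subseteq\K_{\{i\}}$. If $f\notin\K_i'$, the continuous lower prevision associated with $\K_i'$ is negative in $f$. Lemma~\ref{le:represent} then gives some $p\in\M_i$ with $p(f)<0$. So $\K_i'=\K_{\{i\}}$.

Let $\M$ be the set of joint measures in the statement, and let $\mathcal F_i$ be a countable field that generates the sigma field of $\X_{N\setminus i}$. Since $\A_i$ is countable, the monotone class theorem shows that $Q\in\M$ if and only if $Q$ is non-negative on the countable set
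\[
\A:=\{\ind{C}f\colon i\in N,\ f\in\A_i,\ C\in\mathcal F_i\}\subseteq\K_N.
\]
For such $Q$, the set $\{f\in\G(\X_i)\colon Q(wf)\geq0\text{ for all }w\in\G_{\geq0}(\X_{N\setminus i})\}$ is a sigma cone that includes $\A_i$, and hence $\K_{\{i\}}$. So $Q$ is non-negative on the generators~\eqref{eq:generators}, and therefore on $\K_N$. This means that $Q\geq\lS$. Conversely, for every gamble $F$ and $\epsilon>0$, Lemma~\ref{le:represent} applied to $\lS$ and $\A$ gives some $Q\in\M$ with $Q(F)\leq\lS(F)+\epsilon$.
\end{proof}

\end{document}
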